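\documentclass[10pt, letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ANdim}{\operatorname{dim}_{AN}}

\begin{document}

\title[Lipschitz extensions into jet spaces]{A short proof of the Lipschitz extension theorem for jet space Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Wenger and Young on extending Lipschitz maps into the jet space Carnot groups $J^k(\R^n)$, among which are the Heisenberg groups. The extension is written down directly. We color a Whitney decomposition of the domain with $n+1$ colors and glue Taylor polynomials by cutoff functions, using one coordinate of $\R^n$ for each color after the first.
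\end{abstract}

\maketitle

\section{Introduction}

A map between metric spaces is $\lambda$-Lipschitz if it increases no distance by a factor of more than $\lambda$. By McShane's theorem \cite{McShane}, a real-valued $\lambda$-Lipschitz function on a subset of a metric space extends to the whole space with the same constant. For targets with a Carnot-Carath\'eodory metric the extension problem is harder, because the extension must be horizontal. Gromov \cite{Gromov} treated contact manifolds by means of microflexibility. Allcock \cite{Allcock} filled loops in the higher Heisenberg groups by a direct argument, and Magnani \cite{Magnani} built on this to extend maps from two-dimensional domains. Wenger and Young \cite{WY}, combining ideas of Young \cite{Young} and Lang-Schlichenmaier \cite{LS}, proved an extension theorem for all the jet space Carnot groups $J^k(\R^n)$. The case $k=1$ is the $n$-th Heisenberg group.

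This note gives a simpler proof of their theorem. We write $d_c$ for the Carnot-Carath\'eodory distance and $\ANdim$ for the Assouad-Nagata dimension; both are recalled in Section~\ref{sec:prelims}. For manifolds the result reads as follows.

\begin{thm}[Wenger-Young]\label{thm:riemannian}
Fix $n,k\geq 1$ and a compact Riemannian manifold $M$, with or without boundary, with $\dim M\leq n$. There is $C=C(n,k,M)$ such that any $\lambda$-Lipschitz map from a nonempty subset of $M$ to $(J^k(\R^n),d_c)$ extends to a $C\lambda$-Lipschitz map on $M$.
\end{thm}

It is a special case of the main theorem.

\begin{thm}[Wenger-Young]\label{thm:main}
Fix $n,k\geq 1$, and let $Z$ be a nonempty closed subset of a metric space $X$. Assume that $\ANdim(X\setminus Z)\leq n$ or $\ANdim(Z)\leq n-1$, with constant $c$. There is $C=C(n,k,c)$ such that any $\lambda$-Lipschitz map $f:Z\to (J^k(\R^n),d_c)$ extends to a $C\lambda$-Lipschitz map $\bar f:X\to (J^k(\R^n),d_c)$.
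\end{thm}

The dimension bounds are sharp \cite{BF,RW}. The statements in \cite{WY} leave the dependence of $C$ on $k$ implicit; it enters there through the constant $\varrho$ of Proposition 3.1. The appendix, which plays no role in the proof, shows that this dependence cannot be removed.

The proof in \cite{WY} passes through the nerve of a Whitney covering of $X\setminus Z$. The vertices are sent to nets in general position that are invariant under a lattice. The simplices are filled equivariantly, by induction over the skeleta, and two such families of fillings are built so that they match at consecutive scales. None of these steps is needed here.

We look for an extension of the form
\[
\bar f(x)=j^k_{p(x)}(u_x),
\]
where $p:X\to\R^n$ is Lipschitz and $u_x$ is a smooth function on $\R^n$. Such a map is horizontal if, near the point $p(x)$, the function $u_x$ does not change when $x$ moves a little. We divide $X\setminus Z$ into Whitney pieces with colors $0,\dots,n$, so that pieces of equal color are well separated. Each piece $B$ carries a Taylor polynomial, read off from $f$ at a nearby point of $Z$. We glue these polynomials in order of color, and for a piece of color $j\geq 1$ we use a cutoff function of the $j$-th variable alone. The key step is to choose $p$ so that, near such a piece $B$, its $j$-th coordinate is $d(\cdot,B)$ plus a constant. Then the cutoff has dropped to zero at $p(x)$ by the time $x$ leaves the vicinity of $B$. Different colors impose conditions on different coordinates, so $p$ exists by McShane's theorem. Color $0$ comes first and needs no cutoff, which is why $n$ coordinates suffice.

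Several ingredients are borrowed. Gluing Taylor polynomials by cutoffs is Whitney's method \cite{Whitney}. Jets of smooth functions are the source of horizontal maps in \cite{Young,WY} as well. The use of Whitney coverings in metric spaces, with separate estimates for close and distant pairs of points, follows \cite{JLS,LS}; see also \cite{Basso}. The covering in Section~\ref{sec:whitney} is a colored form of the one that \cite{WY} quotes from \cite{LS}, and we prove it only to keep the note self-contained. What we believe to be new is the pairing of colors with coordinates in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Nagata dimension}

\begin{defn}
A metric space $Y$ satisfies $\ANdim(Y)\leq m$ with constant $c$ if, for each $t>0$, it can be covered by sets of diameter at most $ct$ in such a way that no set of diameter at most $t$ meets more than $m+1$ of them.
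\end{defn}

This property passes to subsets with the same constant. A compact Riemannian manifold of dimension $m$ has it for some $c$, see \cite[Section 2]{LS}.

An \emph{$s$-chain} is a finite sequence of points in which consecutive points are at distance at most $s$. The following lemma is a standard reformulation of the definition, compare \cite[Proposition 2.5]{LS} and \cite{BDLM}.

\begin{lem}\label{lem:color}
Let $\ANdim(Y)\leq m$ with constant $c$, and let $s>0$. Then $Y$ can be colored with $m+1$ colors so that every monochromatic $s$-chain has diameter at most $2(m+1)(c+1)s$.
\end{lem}

\begin{proof}
Take a covering as in the definition with $t=2(m+1)s$. Let $S_l(y)$ be the set of its members that meet the closed ball $\bar B(y,ls)$. Then $1\leq |S_0(y)|\leq\dots\leq|S_{m+1}(y)|\leq m+1$, so we can choose $l(y)\leq m$ with $S_{l(y)}(y)=S_{l(y)+1}(y)=:S(y)$. Give $y$ the color $|S(y)|$. If $d(y,y')\leq s$ and, say, $l(y)\leq l(y')$, then $S(y)\subset S_{l(y')+1}(y')=S(y')$. Hence $S$ is constant along a monochromatic $s$-chain. The chain therefore stays within distance $ms$ of one member of the covering, and its diameter is at most $ct+2ms\leq(c+1)t$.
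\end{proof}

\subsection{Jet spaces as Carnot groups}

We use the conventions of \cite{Warhurst,WY}. The points of $J^k(\R^n)$ are the $k$-jets $a=j^k_q(u)$ of smooth functions $u:\R^n\to\R$ at points $q\in\R^n$. The coordinates of $a$ are $\pi(a)=q$ and $a_I=\p_Iu(q)$, where $I$ runs over the multi-indices with $|I|\leq k$. Let $P_a$ be the unique polynomial of degree at most $k$ with $a=j^k_{\pi(a)}(P_a)$. The group law is
\[
a\odot b=j^k_{\pi(a)+\pi(b)}\bigl(P_a+P_b(\,\cdot-\pi(a))\bigr),
\]
and the dilation by $t>0$ multiplies $\pi(a)$ by $t$ and $a_I$ by $t^{k+1-|I|}$.

A $C^1$ curve is horizontal if $\dot a_I=\sum_i a_{I+e_i}\dot q_i$ for all $|I|<k$. Its length is the Euclidean length of its projection $(q,(a_I)_{|I|=k})$, and $d_c(a,b)$ is the infimum of the lengths of horizontal curves from $a$ to $b$. The metric $d_c$ is complete, left invariant and homogeneous under dilations, and it induces the usual topology. Clearly $\pi$ is $1$-Lipschitz.

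We need two standard estimates, with implicit constants depending only on $n$ and $k$. The first is
\begin{equation}\label{eq:ballbox}
d_c(a,b)\asymp|\pi(b)-\pi(a)|+\sum_{|I|\leq k}\bigl|\p_I(P_b-P_a)(\pi(b))\bigr|^{1/(k+1-|I|)}.
\end{equation}
Indeed, the coordinates of $a^{-1}\odot b$ are $\pi(b)-\pi(a)$ and $\p_I(P_b-P_a)(\pi(b))$. So both sides are continuous functions of $a^{-1}\odot b$, homogeneous of degree one and positive away from the identity, and they are comparable by compactness. The second is
\begin{equation}\label{eq:jetmap}
d_c\bigl(j^k_q(u),j^k_{q'}(u)\bigr)\lesssim\Bigl(1+\max_{|I|=k+1}\,\sup_{[q,q']}|\p_Iu|\Bigr)\,|q-q'|
\end{equation}
for smooth $u$. It holds because the jets of $u$ along the segment $[q,q']$ form a horizontal curve.

\section{Colored Whitney decompositions}\label{sec:whitney}

Let $Z$ be a nonempty closed subset of $X$. From now on we write $\rho(x)=d(x,Z)$, and for each $x\in X$ we fix $z_x\in Z$ with $d(x,z_x)\leq2\rho(x)$. Thus $z_x=x$ for $x\in Z$.

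The next proposition is a colored version of the coverings constructed in \cite[Section 5]{LS}. Merging scales and spending one more color on the function $\rho$ are familiar devices from dimension theory, see \cite{BDLM,JL}.

\begin{prop}\label{prop:whitney}
Under the hypotheses of Theorem~\ref{thm:main} there are $\alpha\geq 1$ and $\varepsilon\in(0,1]$, depending only on $n$ and $c$, and a partition of $X\setminus Z$ into nonempty pieces, each with a color in $\{0,\dots,n\}$, such that
\begin{enumerate}
\item[(i)] $\diam B\leq\alpha\, d(B,Z)$ for every piece $B$;
\item[(ii)] $d(B,B')\geq\varepsilon\, d(B,Z)$ for distinct pieces $B,B'$ of the same color.
\end{enumerate}
\end{prop}

\begin{proof}
Put $b=10(n+1)(c+1)+4$, $R=2(b+2)$, $\varepsilon=1/(4R^2)$ and $\alpha=R^{2n}$. A \emph{Whitney chain} is a finite sequence in $X\setminus Z$ whose consecutive points $x,y$ satisfy $d(x,y)\leq\varepsilon\max\{\rho(x),\rho(y)\}$. It suffices to color $X\setminus Z$ so that every monochromatic Whitney chain satisfies
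\begin{equation}\label{eq:goal}
\diam\leq\alpha\min\rho,
\end{equation}
the minimum being taken over the chain. The pieces are then the classes of points that can be joined by monochromatic Whitney chains. Property (ii) is immediate, and (i) holds because any three points of a piece lie on one such chain.

Say that $x$ has \emph{level} $i$ if $R^i\leq\rho(x)<R^{i+1}$. We color each level separately by Lemma~\ref{lem:color}.
\begin{enumerate}
\item[(a)] If $\ANdim(X\setminus Z)\leq n$, put $s_i=R^{i-1}$, and color level $i$ with $0,\dots,n$ at scale $s_i$.
\item[(b)] Otherwise put $s_i=R^{i+1}$, color $Z$ with $1,\dots,n$ at scale $5s_i$, and give each $x$ of level $i$ the color of $z_x$. Note that $d(x,z_x)\leq 2s_i$.
\end{enumerate}
In both cases, monochromatic $s_i$-chains within level $i$ have diameter at most $bs_i$.

We claim that a monochromatic Whitney chain with highest level $i$ has diameter at most $(b+2)s_i=s_{i+1}/2$. We use induction on the difference between its highest and lowest levels. The steps of the chain have length at most $\varepsilon R^{i+1}\leq s_i/4$. By induction, each run of consecutive points below level $i$ has diameter at most $s_i/2$. So the points of level $i$ form an $s_i$-chain, and every other point is within $s_i$ of one of them. The claim follows.

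In case (a) the chain has diameter at most $R^i/2$. Hence $\rho\geq R^i/2$ on it, and \eqref{eq:goal} holds.

In case (b) we recolor: on the levels congruent to $2j$ modulo $2n$, we replace color $j$ by color $0$. One step of a Whitney chain changes the level by at most one. So a chain of color $0$ stays in a single even level, while a chain of color $j\geq1$ cannot cross a level congruent to $2j$. Either way, the chain was monochromatic before the recoloring and occupies at most $2n-1$ consecutive levels. If $i$ is the highest of them, then $\rho\geq R^{i-2n+2}$ on the chain, and its diameter is at most $R^{i+2}$ by the claim. This gives \eqref{eq:goal}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:whitney} and the theorem below. For Theorem~\ref{thm:riemannian}, first extend the map to the closure of its domain, using completeness, and then apply Theorem~\ref{thm:main}.

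\begin{thm}\label{thm:technical}
Let $Z\subset X$ be nonempty and closed, and suppose that $X\setminus Z$ has a partition as in Proposition~\ref{prop:whitney}. Then any $\lambda$-Lipschitz map $f:Z\to(J^k(\R^n),d_c)$ extends to a $C\lambda$-Lipschitz map on $X$, where $C=C(n,k,\alpha,\varepsilon)$.
\end{thm}

\begin{proof}
Rescaling $X$, we may assume that $\lambda=1$. Implicit constants will depend only on $n,k,\alpha,\varepsilon$. For each piece $B$ we have $d(B,Z)>0$ by (i). Put
\[
r_B=\frac{\varepsilon}{10}\,d(B,Z),\qquad U_B=\{x\in X: d(x,B)\leq4r_B\},
\]
and choose $z_B\in Z$ with $d(z_B,B)\leq2d(B,Z)$. By (ii), $d(U_B,U_{B'})\geq 2r_B$ for distinct pieces of the same color. By (i), with $K=4+10(\alpha+2)/\varepsilon$,
\begin{equation}\label{eq:scale}
r_B\leq\rho(x)\leq d(x,z_B)\leq Kr_B\qquad\text{for }x\in U_B.
\end{equation}
Call two points $x,y$ \emph{close} if $Kd(x,y)<\min\{\rho(x),\rho(y)\}$. By \eqref{eq:scale},
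\begin{equation}\label{eq:close}
d(x,y)<r_B\qquad\text{if $x,y$ are close and one of them lies in $U_B$.}
\end{equation}

We will use the following criterion twice. Let $g$ be a map defined on a set containing $Z$, and $1$-Lipschitz on $Z$. Then $g$ has Lipschitz constant $\lesssim1$ provided that
\begin{equation}\label{eq:criterion}
d(g(x),g(z_x))\lesssim\rho(x)\ \text{ for all $x$,}\qquad d(g(x),g(y))\lesssim d(x,y)\ \text{ for close $x,y$.}
\end{equation}
Indeed, if $x,y$ are not close, then $\rho(x)+\rho(y)\leq(2K+1)d(x,y)$, and so
\[
d(g(x),g(y))\lesssim\rho(x)+d(z_x,z_y)+\rho(y)\lesssim d(x,y).
\]

\smallskip
\noindent\emph{Step 1: The base point.} For $1\leq j\leq n$ let $f_j$ be the $j$-th coordinate of $\pi\circ f$. Put $p_j=f_j$ on $Z$, and
\begin{equation}\label{eq:p}
p_j(x)=f_j(z_B)+d(x,B)\qquad\text{if $x\in U_B$ and $B$ has color $j$.}
\end{equation}
This function satisfies \eqref{eq:criterion}. The first condition holds because $|p_j(x)-p_j(z_x)|\leq d(z_B,z_x)+4r_B\lesssim\rho(x)$ on $U_B$, by \eqref{eq:scale}. The second holds because, by \eqref{eq:close}, two close points of the domain lie in the same $U_B$, where $p_j$ is $1$-Lipschitz. Extend each $p_j$ to $X$ by McShane's theorem. We obtain an $L$-Lipschitz map $p=(p_1,\dots,p_n):X\to\R^n$ with $L\lesssim1$ and $p=\pi\circ f$ on $Z$.

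\smallskip
\noindent\emph{Step 2: The extension.} Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For each piece $B$ define a function on $\R^n$ by
\[
\chi_B(\xi)=\begin{cases}1&\text{if $B$ has color $0$,}\\[2pt]
\chi\bigl((\xi_j-f_j(z_B))/r_B\bigr)&\text{if $B$ has color $j\geq1$,}\end{cases}
\]
and an operation on smooth functions $u:\R^n\to\R$ by
\[
T_Bu=(1-\chi_B)\,u+\chi_B\,P_{f(z_B)}.
\]
Say that $B$ is \emph{active} at $x$ if $d(x,B)\leq3r_B$. At most one piece of each color is active at $x$. Starting from $P_{f(z_x)}$, apply the operations $T_B$ of the pieces active at $x$, in increasing order of color. Call the result $u_x$, and set
\[
\bar f(x)=j^k_{p(x)}(u_x).
\]
No piece is active at a point of $Z$, so $\bar f$ extends $f$.

\smallskip
\noindent\emph{Step 3: If $x$ and $y$ are close, then $u_x=u_y$ in a neighborhood of $p(y)$.} Let $A$ be the piece containing $x$, and let $m$ be its color. By \eqref{eq:close} we have $d(y,A)<r_A$. So $A$ is active at both points, and \eqref{eq:p} shows that $\chi_A=1$ near $p(y)$; for $m=0$ this is true by definition. After color $m$ has been treated, both constructions therefore give $P_{f(z_A)}$ near $p(y)$, whatever happened before.

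Now let $B$ have color greater than $m$. If $B$ is active at both points, the same pointwise operation is applied in both constructions. If $B$ is active at exactly one of them, then $2r_B<d(y,B)<4r_B$ by \eqref{eq:close}. Then \eqref{eq:p} gives $\chi_B=0$ near $p(y)$, so $T_B$ changes nothing there. Thus the two functions agree near $p(y)$ at every later stage.

\smallskip
\noindent\emph{Step 4: The estimates.} Fix $x\in X\setminus Z$ and write $r=\rho(x)$ and $P=P_{f(z_x)}$. Let $D\subset\R^n$ be the closed ball of radius $2Lr$ about $p(x)$. It contains $p(z_x)$, and it contains $p(y)$ for all $y$ close to $x$. We claim that $v=u_x-P$ satisfies
\begin{equation}\label{eq:small}
|\p_Iv|\lesssim r^{k+1-|I|}\quad\text{on $D$, for all $|I|\leq k+1$.}
\end{equation}
Let $B$ be active at $x$. By \eqref{eq:scale} we have $|\p_I\chi_B|\lesssim r^{-|I|}$ for $|I|\leq k+1$, and $d_c(f(z_B),f(z_x))\lesssim r$. By \eqref{eq:ballbox}, the polynomial $P_{f(z_B)}-P$ satisfies the bounds \eqref{eq:small} at the point $p(z_x)$, hence on all of $D$ by Taylor's formula. Since
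\[
T_Bu-P=(1-\chi_B)(u-P)+\chi_B\,(P_{f(z_B)}-P),
\]
the Leibniz rule shows that if $u-P$ satisfies \eqref{eq:small}, then so does $T_Bu-P$, with a larger constant. We start from $u=P$ and apply at most $n+1$ operations, so the claim follows.

The bounds \eqref{eq:small} for $|I|\leq k$, together with \eqref{eq:ballbox}, give $d_c(f(z_x),\bar f(x))\lesssim\rho(x)$. For $|I|=k+1$ they say that $|\p_Iu_x|\lesssim1$ on $D$. So if $y$ is close to $x$, then Step 3 and \eqref{eq:jetmap} give
\[
d_c(\bar f(x),\bar f(y))=d_c\bigl(j^k_{p(x)}(u_x),j^k_{p(y)}(u_x)\bigr)\lesssim|p(x)-p(y)|\lesssim d(x,y).
\]
Thus $\bar f$ satisfies \eqref{eq:criterion}, and the theorem is proved.
\end{proof}

\appendix
\section{The dependence on $k$}

The following example shows that Theorems~\ref{thm:riemannian} and~\ref{thm:main} would be false with a constant independent of $k$.

\begin{prop}
There is no $C$ such that, for all $k$, every $\lambda$-Lipschitz map $S^1\to(J^k(\R^2),d_c)$ has a $C\lambda$-Lipschitz extension to the unit disc.
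\end{prop}

\begin{proof}
In this proof implicit constants are absolute and $i=\sqrt{-1}$. Take a large integer $T$, put $N=T^4$, and let $k+1$ be a large multiple of $2^{N+2}$. For $1\leq j\leq N$ put $\phi_j=\pi/2^{j+2}$, $\omega_j=e^{-2i\phi_j}$ and $\kappa_j=\cot\phi_j$. The $\omega_j$ and $\bar\omega_j$ are distinct $(k+1)$-th roots of unity, $\kappa_1>2$, and $\kappa_{j+1}\geq2\kappa_j$. Write the base point of a jet $a$ as $(\xi_1,\xi_2)=(s-t,s+t)$, and put $v_m=a_{(k-m,m)}$ for $0\leq m\leq k$. Define
\[
\zeta_j=t+i\kappa_js=\frac{\xi_1+\omega_j\xi_2}{\omega_j-1},\qquad
w_j=\frac1{\sqrt{k+1}}\sum_{m=0}^k\omega_j^{-m}v_m .
\]

Let $h(\zeta)=(\zeta+i)^{-2}$, let $H$ be a $k$-th primitive of $h$ on $\{\operatorname{Im}\zeta>-1\}$, and let
\[
F=\frac{2}{T\sqrt{k+1}}\operatorname{Re}\sum_j(\omega_j-1)^kH(\zeta_j).
\]
Let $\gamma$ be the loop formed by the $k$-jets of $F$ along the boundary of the rectangle $\{|t|\leq T,\ 0\leq s\leq1\}$. By orthogonality of characters, $w_j=h(\zeta_j)/T$ and $|dv|^2=2\sum_j|dw_j|^2$ along $\gamma$. On the sides $s=0,1$ this gives $|dv|\lesssim T(1+t^2)^{-3/2}|dt|$. On the sides $t=\pm T$ it gives $\int|dw_j|\lesssim T^{-3}$ for each $j$. So $\gamma$ has length $\lesssim T$, and we parametrize it on $S^1$ with Lipschitz constant $\lesssim T$.

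With $\chi$ as in Section~\ref{sec:proof}, put $A_j=\chi(\kappa_js)e^{-i\zeta_j}$. Then $|A_j|\leq e^2$, and $A_j=0$ for $s=1$. Since $\int_\R e^{-it}h'(t)\,dt=-2\pi i/e\neq0$, we get for large $T$
\begin{equation}\label{eq:lower}
\Bigl|\int_\gamma\sum_jA_j\,dw_j\Bigr|=T^3\,\Bigl|\int_{-T}^Te^{-it}h'(t)\,dt\Bigr|+O(T)\gtrsim T^3.
\end{equation}

Now take an $L$-Lipschitz extension of $\gamma$ to the disc, and pull all functions back by it. Then $\xi_1,\xi_2,t,v_m,w_j$ are $L$-Lipschitz. By \eqref{eq:ballbox}, $da_{(k-1-m,m)}=v_m\,d\xi_1+v_{m+1}\,d\xi_2$ almost everywhere for $0\leq m<k$. Differentiating in the sense of distributions gives $dv_m\wedge d\xi_1+dv_{m+1}\wedge d\xi_2=0$, and hence
\[
(\omega_j-1)\,dw_j\wedge d\zeta_j=\frac{\omega_j^{-k}\,dv_k\wedge d\xi_1+\omega_j\,dv_0\wedge d\xi_2}{\sqrt{k+1}}.
\]
Moreover $dA_j=i\chi'(\kappa_js)e^{-i\zeta_j}\,dt+\beta_j\,d\zeta_j$ with $|\beta_j|\lesssim1$, and at each point $\chi'(\kappa_js)\neq0$ for at most one $j$. By Stokes' theorem, the left side of \eqref{eq:lower} is therefore
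\[
\lesssim L^2\Bigl(1+(k+1)^{-1/2}\sum_j|\omega_j-1|^{-1}\Bigr),
\]
which is $\lesssim L^2$ once $k$ is large in terms of $T$. Thus $L\gtrsim T^{3/2}$, while $\gamma$ has Lipschitz constant $\lesssim T$.
\end{proof}

\end{document}
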